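\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title[Dual complex of log Fano pairs via vanishing]
{Dual complex of log Fano pairs via the Kawamata--Viehweg vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{abstract}
We give a short proof of Nakamura's theorem that the dual complex of a weak log Fano pair
in characteristic zero is contractible.
The proof rests on resolution of singularities and Kawamata--Viehweg vanishing.
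It uses neither the minimal model program nor weak factorization.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper concerns the topology of the dual complex, the cell complex that records
the intersections among the non-klt boundary components of a pair.
In \cite{dFKX17}, de Fernex, Koll\'ar and Xu describe how it changes under the minimal model program (MMP),
and in \cite{KX16} this description is applied to log Calabi--Yau pairs.
Building on \cite{dFKX17}, Nakamura obtained the following result \cite[Theorem 1.1]{Nak19}.
Our purpose is to give it a simpler proof.

\begin{thm}[{$=$ Theorem \ref{thm:main}}]\label{thm:intro1}
Let $(X, \Delta)$ be a projective log pair over an algebraically closed field of characteristic zero,
with $-(K_X + \Delta)$ nef and big. Suppose that $(X, \Delta)$ is not klt.
If $g: Y \to X$ is an arbitrary dlt blow-up and $K_Y + \Delta_Y = g^*(K_X + \Delta)$,
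then $\D(\Delta_Y^{\ge 1})$ is contractible.
\end{thm}

\noindent
Here $\Delta$ has real coefficients, and $(X, \Delta)$ need not be log canonical.
The klt case is set aside only because the complex is then empty.

The proof in \cite{Nak19} runs the MMP for three purposes: to construct auxiliary dlt blow-ups,
to compare a dlt blow-up with a log resolution, and to reach a Mori fiber space.
It also needs the collapsing theorem \cite[Theorem 19]{dFKX17}, a study of the strata on a Mori fiber space,
and the weak factorization theorem.
In \cite{FS23}, Filipazzi and Svaldi extend this approach to generalized pairs.
The recent contractibility theorems of Burke \cite{Bur26} for varieties of klt type also rely on the MMP.

We use none of these tools.
First, we observe that the dual complex of a dlt blow-up is a \emph{retract} of that of a suitable log resolution
(Proposition \ref{prop:model}).
This is much easier than a homotopy equivalence, and it suffices because a retract of a contractible space is contractible.
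It leaves us with the following statement about smooth varieties.

\begin{thm}[{$=$ Theorem \ref{thm:smooth}}]\label{thm:intro2}
Let $(W, \Omega)$ be a projective log smooth sub log pair with rational coefficients
such that $-(K_W + \Omega)$ is ample and $\D(\Omega^{\ge 1})$ is simplicial.
Let $N$ be the negative part of $\Omega$, and set $G = \Omega - \Omega^{\wedge 1}$.
If $N - G$ is not pseudo-effective, then $\D(\Omega^{\ge 1})$ is contractible.
\end{thm}

\noindent
To prove it, we keep $W$ fixed and move a divisor $M$.
The strata that are not contained in the stable base locus of $M$ form a subcomplex $\Sigma(M)$ of the dual complex.
This subcomplex is everything when $M$ is ample, and it is empty when $M$ is not pseudo-effective.
We pass from the first situation to the second by small steps.
The only non-trivial step subtracts a multiple of one boundary component,
and it moves $\Sigma(M)$ into the next subcomplex by a homotopy (Proposition \ref{prop:step}).
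This follows from an extension lemma (Lemma \ref{lem:pole}), the one place where we apply the vanishing theorem.

Several ideas come from earlier work.
Raising the non-klt coefficients above one and then moving in the direction $-G$
is the strategy of \cite[Section 3]{Nak19}, where it is carried out by the MMP.
Pairing a stratum with its intersection with a fixed component is the combinatorial device of \cite[Theorem 19]{dFKX17}.
Using extension theorems on a smooth model in place of the MMP is in the spirit of \cite{HM07} and \cite{CL12}.
The iteration in Lemma \ref{lem:pole} is an algebraic analogue of the one in the $L^{2/m}$ extension theorem of
Berndtsson and P\u{a}un \cite[Proposition 0.2]{BP10},
and each round of it follows the proof of the Koll\'ar--Shokurov connectedness lemma \cite[Theorem 5.48]{KM98}.
None of these results is invoked in our proofs.

Since it depends on vanishing, our argument is confined to characteristic zero.
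We do not treat the three-dimensional variant in characteristic $p > 5$ \cite[Theorem 1.2]{Nak19} or its applications.

\section{Preliminaries}

\subsection{Notation}

\begin{itemize}
\item
We work over an algebraically closed field of characteristic zero.
For klt, plt and dlt pairs we refer to \cite{KM98} and \cite{Kol13}.
We abbreviate ``simple normal crossing'' to snc.

\item
In a \textit{sub log pair} $(X, \Delta)$, the variety $X$ is normal and $\Delta$ is an $\R$-divisor
with $K_X + \Delta$ $\R$-Cartier. We drop ``sub'' when $\Delta \ge 0$.
We call $(X, \Delta)$ \textit{log smooth} if $X$ is smooth and $\Supp \Delta$ is snc.
Given a projective birational morphism $\pi: Y \to X$ with $Y$ normal,
$\Delta_Y$ denotes the divisor satisfying $K_Y + \Delta_Y = \pi^*(K_X + \Delta)$.

\item
If $\Delta = \sum d_i D_i$ is the decomposition into prime divisors, we write
$\Delta^{\ge 1} = \sum_{d_i \ge 1} d_i D_i$ and $\Delta^{\wedge 1} = \sum \min\{d_i, 1\} D_i$.
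The \textit{negative part} of $\Delta$ is the effective divisor $-\sum_{d_i < 0} d_i D_i$.

\item
As in \cite{Nak19}, a \textit{dlt blow-up} of a log pair $(X, \Delta)$ is a projective birational morphism $Y \to X$
such that every exceptional prime divisor has coefficient at least one in $\Delta_Y$
and $(Y, \Delta_Y^{\wedge 1})$ is $\Q$-factorial and dlt. In particular, $\Delta_Y \ge 0$.

\item
For a $\Q$-divisor $M$, we denote by $|M|_{\Q}$ the set of effective $\Q$-divisors $\Gamma \sim_{\Q} M$.
If $V$ is a smooth subvariety of a smooth variety and $V \not\subset \Supp \Gamma$,
then $\Gamma|_V$ is understood as an actual divisor on $V$, and not only as a class.
It is zero when $V$ is a point.
\end{itemize}

\subsection{Results on vanishing and resolution}
We use the following two classical theorems.

\begin{thm}[{Kawamata--Viehweg, \cite[Theorem 2.64]{KM98}}]\label{thm:KV}
Let $(W, \Theta)$ be a projective log smooth sub log pair with rational coefficients.
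If $-(K_W + \Theta)$ is nef and big, then $H^1(W, \mathcal{O}_W(-\lfloor \Theta \rfloor)) = 0$.
\end{thm}

\begin{thm}[{Hironaka, \cite{Hir64}, \cite[Chapter 3]{Kol07}}]\label{thm:Hir}
Let $W$ be a smooth projective variety, $D$ an snc divisor and $F$ any reduced divisor on $W$.
Then there is a sequence of blow-ups along smooth irreducible centers with the following properties.
\begin{enumerate}
\item Each center has simple normal crossings with the union of the inverse image of $D$ and the earlier exceptional divisors.
\item On the last variety, the union of the inverse image of $D \cup F$ and the exceptional divisors is snc.
\end{enumerate}
\end{thm}

\subsection{Dual complexes}
In this subsection, we recall the definition of the dual complex and pass to a log smooth model.

Let $(Y, \Delta)$ be a projective sub log pair. Suppose that it is log smooth, or that $\Delta \ge 0$ and $(Y, \Delta^{\wedge 1})$ is dlt.
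Let $\{S_i\}_{i \in I}$ be the components of $\Delta^{\ge 1}$.
For $J \subset I$ we set $S_J = \bigcap_{j \in J} S_j$, with $S_{\emptyset} = Y$.
The \textit{strata} of $\Delta^{\ge 1}$ are the connected components of the sets $S_J$ with $J \ne \emptyset$.
The following basic facts are immediate in the log smooth case.
For the dlt case, see \cite[Theorem 4.16]{Kol13} and \cite{Sza94}.
\begin{itemize}
\item[(D1)] Every connected component of $S_J$ is irreducible of codimension $\# J$.
\item[(D2)] Every divisor over $Y$ with log discrepancy at most zero with respect to $(Y, \Delta)$
has its center in $\Supp \Delta^{\ge 1}$.
\item[(D3)] Some projective log resolution of $(Y, \Delta)$ is an isomorphism over the generic point of every stratum.
\end{itemize}

The \textit{dual complex} $\D(\Delta^{\ge 1})$ is the regular cell complex with one $(c-1)$-simplex for each stratum of codimension $c$,
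the face relation being reverse inclusion.
Its barycentric subdivision is the order complex of the partially ordered set of strata.
It is \textit{simplicial} if every $S_J$ is irreducible or empty.

In the log smooth case, a computation in local coordinates gives two more facts
(see \cite[Paragraph 9 and Remark 10]{dFKX17}).
For both, note that blowing up a stratum in $S_J$ with $\# J \ge 2$ produces an exceptional divisor with coefficient
$\sum_{j \in J} \coeff_{S_j} \Delta - (\# J - 1) \ge 1$.
\begin{itemize}
\item[(D4)] Blowing up a stratum replaces $\D(\Delta^{\ge 1})$ by a stellar subdivision.
\item[(D5)] Blowing up the strict transforms of all strata, in order of increasing dimension,
replaces $\D(\Delta^{\ge 1})$ by its barycentric subdivision, which is simplicial.
\end{itemize}

We call a space $P$ a \textit{retract} of a space $P'$ if the identity of $P$ factors continuously through $P'$.

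\begin{lem}\label{lem:retract}
Let $(Y, \Delta)$ be as above, and let $\pi: Y' \to Y$ be a projective birational morphism with $(Y', \Delta_{Y'})$ log smooth.
If $\pi$ is an isomorphism over the generic point of every stratum of $\Delta^{\ge 1}$,
then $\D(\Delta^{\ge 1})$ is a retract of $\D(\Delta_{Y'}^{\ge 1})$.
\end{lem}
\begin{proof}
The strict transform $s(V)$ of a stratum $V$ of $\Delta^{\ge 1}$ is a stratum of $\Delta_{Y'}^{\ge 1}$.
Conversely, let $V'$ be a stratum of $\Delta_{Y'}^{\ge 1}$.
By (D2), the set $J = \{ j \in I \mid \pi(V') \subset S_j \}$ is not empty.
Let $r(V')$ be the connected component of $S_J$ containing $\pi(V')$. It is the smallest stratum containing $\pi(V')$.
Both $s$ and $r$ preserve inclusions, and $r \circ s$ is the identity.
The induced maps of order complexes give the required factorization.
\end{proof}

\begin{prop}\label{prop:model}
Let $(Y, \Delta)$ be a projective log pair such that $(Y, \Delta^{\wedge 1})$ is dlt and $-(K_Y + \Delta)$ is big.
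Then there are a birational morphism $\pi: W \to Y$ from a smooth projective variety
and an effective $\R$-divisor $F$ on $W$ such that
\begin{enumerate}
\item $\Supp \Delta_W \cup \Supp F$ is snc and $-(K_W + \Delta_W + F)$ is ample,
\item $\D(\Delta_W^{\ge 1})$ is simplicial, and
\item $\D(\Delta^{\ge 1})$ is a retract of $\D(\Delta_W^{\ge 1})$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $W_0 \to Y$ as in (D3).
By bigness, $-(K_{W_0} + \Delta_{W_0} + F_0)$ is ample for some $F_0 \ge 0$.
Apply Theorem \ref{thm:Hir} to $\Supp \Delta_{W_0}$ and $\Supp F_0$, and then perform the blow-ups in (D5).
Let $\rho: W \to W_0$ be the composition, so that (2) holds.
There is an effective $\rho$-exceptional divisor $E$ with $-E$ $\rho$-ample,
and $F = \rho^* F_0 + \delta E$ satisfies (1) for small $\delta > 0$.

For (3), Lemma \ref{lem:retract} applies to $W_0 \to Y$, so it remains to consider a single blow-up in $\rho$.
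If its center is a stratum, then the two dual complexes are homeomorphic by (D4).
Otherwise the center contains no stratum, because it has simple normal crossings with the boundary.
Then Lemma \ref{lem:retract} applies again.
\end{proof}

\section{Dual complex of weak log Fano pairs}

\subsection{Base loci of adjoint divisors}\label{subsection:adjoint}
In this subsection, we fix the following data.
\begin{itemize}
\item $W$ is a smooth projective variety, and $S = \sum_{i \in I} S_i \ne 0$ is a reduced divisor.
\item $B$ is a $\Q$-divisor with coefficients in $[0,1)$ that has no component in common with $S$.
\item $(W, S + B)$ is log smooth, and $\D(S)$ is simplicial.
\end{itemize}
We call a $\Q$-divisor $M$ \textit{adjoint} if $M - (K_W + S + B)$ is ample.

The first lemma removes a pole along $S_i$ without changing the restriction to a given stratum.

\begin{lem}\label{lem:pole}
Let $i \in I$ and $J \subset I \setminus \{i\}$, and suppose that $V := S_J \ne \emptyset$.
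Let $\Gamma$ be an adjoint $\Q$-divisor such that
\begin{enumerate}
\item $\coeff_P \Gamma \ge 0$ for every prime divisor $P \ne S_i$, and
\item $V \not\subset \Supp \Gamma$ and $\Gamma|_V \ge 0$.
\end{enumerate}
Then there is $\Gamma' \in |\Gamma|_{\Q}$ with $V \not\subset \Supp \Gamma'$ and $\Gamma'|_V = \Gamma|_V$.
\end{lem}
\begin{proof}
We may assume that $\coeff_{S_i} \Gamma < 0$. Then $J \ne \emptyset$ by (2).
Fix an integer $m > 0$ such that $m \Gamma$ is integral.
We shall find a rational function $f$ on $W$ such that
\begin{itemize}
\item[(a)] $\ord_{S_i} f \ge 1$,
\item[(b)] $\ord_P f \ge -m \coeff_P \Gamma$ for every prime divisor $P \ne S_i$, and
\item[(c)] $f$ is regular at the generic point of $V$, and $f|_V = 1$.
\end{itemize}
This is enough.
Indeed, $\Gamma + \frac{1}{m} \operatorname{div} f$ is again adjoint and satisfies (1) and (2),
its restriction to $V$ is $\Gamma|_V$, and it becomes integral after multiplication by the same $m$.
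Its coefficient along $S_i$ is larger by at least $1/m$.
Hence finitely many repetitions lead to an effective divisor.

\vspace{2mm}
\noindent
\textbf{STEP 1.}\ We construct a pair to which the vanishing theorem applies.

Let $\mu: W_1 \to W$ be the blow-up along $V$, which is the identity if $\# J = 1$.
Set $E_1 = \mu^{-1}(V)$ and $T = \mu^* S - (\# J) E_1$.
Then $T$ is reduced and $\mu$-ample, $E_1$ is not a component of $T + \mu^* B$, and
\[
K_{W_1} + E_1 + T + \mu^* B = \mu^*(K_W + S + B).
\]
Since $H := \Gamma - (K_W + S + B)$ is ample, so is $\mu^* H + \eta T$ for some rational number $0 < \eta < 1/m$.
Set $B_1 = (1 - \eta) T + \mu^* B$.
The pair $(W_1, E_1 + B_1)$ is log smooth and $\lfloor B_1 \rfloor = 0$, so it is plt.

Let $\nu: W_2 \to W_1$ be a projective log resolution of $\Supp(E_1 + B_1) \cup \Supp \mu^* \Gamma$,
and let $E$ be the strict transform of $E_1$. Define $B_2$ and $\Theta$ by
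\[
K_{W_2} + E + B_2 = \nu^*(K_{W_1} + E_1 + B_1), \qquad \Theta = B_2 - \nu^* \mu^* \Gamma.
\]
Then $-(K_{W_2} + E + \Theta) = \nu^*(\mu^* H + \eta T)$ is nef and big.
By Theorem \ref{thm:KV}, we have $H^1(W_2, \mathcal{O}_{W_2}(-\lfloor \Theta \rfloor - E)) = 0$.
Therefore the restriction map
\[
H^0(W_2, \mathcal{O}_{W_2}(-\lfloor \Theta \rfloor)) \longrightarrow H^0(E, \mathcal{O}_E(-\lfloor \Theta \rfloor))
\]
is surjective.

\vspace{2mm}
\noindent
\textbf{STEP 2.}\ We lift the constant function $1$ from $E$.

Since $E$ maps onto $V$ and $V \not\subset \Supp \Gamma$, the divisor $E$ is a component of neither $\nu^* \mu^* \Gamma$ nor $\Theta$.
The restriction $(\nu^* \mu^* \Gamma)|_E$ is the pullback of $\Gamma|_V$, and so it is effective.
By the snc condition, every component of $\nu^* \mu^* \Gamma$ that meets $E$ thus has positive coefficient.
All coefficients of $B_2$ are less than one by the plt property.
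Hence $-\lfloor \Theta \rfloor$ is effective in a neighborhood of $E$,
and the function $1$ is a section of $\mathcal{O}_E(-\lfloor \Theta \rfloor)$.
By STEP 1, there is a rational function $f$ with
\[
\operatorname{div}_{W_2} f \ge \lfloor \Theta \rfloor \qquad \text{and} \qquad f|_E = 1.
\]

We check (a)--(c).
For a prime divisor $P$ on $W$, set $\gamma = \coeff_P \Gamma$, and let $b \ge 0$ be the coefficient of its strict transform in $B_1$.
Then $\ord_P f \ge \lfloor b - \gamma \rfloor$.
If $P = S_i$, then $b - \gamma \ge (1 - \eta) + 1/m > 1$, which gives (a).
If $P \ne S_i$, then $\gamma \ge 0$, so $-m \gamma$ is an integer with $-m\gamma \le b - \gamma$. This gives (b).
By (a) and (b), $f$ is regular on $W \setminus \Supp \Gamma$, which contains the generic point of $V$.
As $E$ maps onto $V$ and $f|_E = 1$, we obtain (c).
\end{proof}

We identify $\D(S)$ with the abstract simplicial complex $\Sigma = \{ J \subset I \mid S_J \ne \emptyset \}$.
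It is convenient to keep the member $J = \emptyset$, which corresponds to $W$ and contributes no cell.

\begin{defi}
\begin{enumerate}
\item For a $\Q$-divisor $M$, we define the subcomplex
\[
\Sigma(M) = \{ J \in \Sigma \mid \text{$S_J \not\subset \Supp \Gamma$ for some $\Gamma \in |M|_{\Q}$} \}.
\]
\item A subcomplex of $\Sigma$ is \textit{inessential} if it has no cells or its inclusion into $\D(S)$ is homotopic to a constant map.
\end{enumerate}
\end{defi}

\noindent
A subcomplex of an inessential complex is inessential,
and $\Sigma$ itself is inessential exactly when $\D(S)$ is contractible.

\begin{prop}\label{prop:step}
Let $i \in I$ and $e \in \Q_{>0}$, and suppose that both $M$ and $M - e S_i$ are adjoint.
If $\Sigma(M - e S_i)$ is inessential, then so is $\Sigma(M)$.
\end{prop}
\begin{proof}
In this proof $t$ runs over $[0, e] \cap \Q$. Every $M - t S_i$ is adjoint. Set
\[
U = \bigcup_t \Sigma(M - t S_i), \qquad U' = \Sigma(M - e S_i).
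\]
Since $\Sigma(M) \subset U$, it suffices to show that $U$ is inessential.

\vspace{2mm}
\noindent
\textbf{STEP 1.}\ Let $J \in \Sigma$ with $i \notin J$, and set $J^+ = J \cup \{i\}$. We prove that
\begin{equation}\label{eq:pair}
J \in U \setminus U' \iff J^+ \in U \setminus U'.
\end{equation}

For $\Gamma \in |M|_{\Q}$ with $S_J \not\subset \Supp \Gamma$,
let $a(\Gamma)$ be the coefficient of the prime divisor $S_{J^+} = S_i|_{S_J}$ in $\Gamma|_{S_J}$.
If $S_{J^+} = \emptyset$, we set $a(\Gamma) = \infty$.
Let $R$ be the set of all the values $a(\Gamma)$.
Taking convex combinations of divisors, we see that $R$ is $\{\infty\}$ or a possibly empty interval in $\Q_{\ge 0}$.
We claim that
\begin{itemize}
\item[(i)] $J \in \Sigma(M - t S_i)$ if and only if $a \ge t$ for some $a \in R$, and
\item[(ii)] $J^+ \in \Sigma(M - t S_i)$ if and only if $t \in R$.
\end{itemize}
Indeed, let $\Gamma' \in |M - t S_i|_{\Q}$ with $S_J \not\subset \Supp \Gamma'$.
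Then $a(\Gamma' + t S_i) \ge t$, with equality exactly when $S_{J^+} \not\subset \Supp \Gamma'$.
Conversely, if $a(\Gamma) \ge t$, then Lemma \ref{lem:pole} applies to $\Gamma - t S_i$
and yields such a divisor $\Gamma'$ with $a(\Gamma' + t S_i) = a(\Gamma)$.
This proves (i) and (ii).

By (i), the left side of \eqref{eq:pair} means that $\emptyset \ne R \subset [0, e)$.
By (ii), the right side means that $R$ meets $[0, e]$ and $e \notin R$.
These conditions are equivalent when $R$ is an interval in $\Q_{\ge 0}$, and both fail when $R = \{\infty\}$.

\vspace{2mm}
\noindent
\textbf{STEP 2.}\ We deduce that $U$ is inessential.

If $|M - e S_i|_{\Q}$ is empty, then $U'$ has no members.
By \eqref{eq:pair}, $U$ is then empty or a cone with vertex $i$, and we are done.

Otherwise the empty set is a member of $U'$.
By \eqref{eq:pair}, $U \setminus U'$ is then partitioned into pairs $\{J, J^+\}$ of non-empty simplices.
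Choose a pair with $\# J$ maximal.
A simplex of $U$ containing $J$ does not lie in $U'$, so it belongs to some pair, and by maximality it is $J$ or $J^+$.
Removing $J$ and $J^+$ is therefore an elementary collapse.
Repeating this, we see that $U$ deformation retracts onto $U'$.
As $U'$ is inessential, so is $U$.
\end{proof}

\subsection{Contractibility of the dual complex}

\begin{thm}\label{thm:smooth}
Let $(W, \Omega)$ be a projective log smooth sub log pair with rational coefficients
such that $-(K_W + \Omega)$ is ample and $\D(\Omega^{\ge 1})$ is simplicial.
Let $N$ be the negative part of $\Omega$, and set $G = \Omega - \Omega^{\wedge 1}$.
If $N - G$ is not pseudo-effective, then $\D(\Omega^{\ge 1})$ is contractible.
\end{thm}
\begin{proof}
Let $S$ be the reduced divisor with support $\Supp \Omega^{\ge 1}$, and write $\Omega = S + B + G - N$.
The divisor $G$ is supported on $S$, and it is non-zero because $N - G$ is not pseudo-effective.
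Thus $(W, S + B)$ is as in Subsection \ref{subsection:adjoint}.
With the ample divisor $H = -(K_W + \Omega)$, we have
\[
N - G = K_W + S + B + H.
\]
Choose an ample divisor $A$ such that $N - G + A$ is ample.
Choose a rational number $\epsilon > 0$ such that $H - G'$ is ample whenever $0 \le G' \le \epsilon G$.
For $\ell \ge 0$, set
\[
M_{\ell} = N - G + (1 + \epsilon)^{-\ell} A.
\]
We show by descending induction on $\ell$ that $\Sigma(M_{\ell})$ is inessential.
For large $\ell$, the divisor $M_{\ell}$ is not pseudo-effective, and so $\Sigma(M_{\ell})$ is empty.

Suppose that $\Sigma(M_{\ell + 1})$ is inessential. We have
\[
(M_{\ell} - \epsilon G) + \epsilon N = (1 + \epsilon) M_{\ell + 1},
\]
and by the snc condition the effective divisor $N$ contains no stratum of $S$.
Hence $\Sigma(M_{\ell} - \epsilon G)$ is contained in $\Sigma(M_{\ell + 1})$, and it is inessential too.
By the choice of $\epsilon$, every $\Q$-divisor $M_{\ell} - G'$ with $0 \le G' \le \epsilon G$ is adjoint.
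We may therefore add back the components of $\epsilon G$ one at a time, applying Proposition \ref{prop:step} each time.
It follows that $\Sigma(M_{\ell})$ is inessential.

Since $M_0$ is ample, $\Sigma(M_0) = \Sigma$. Thus $\D(S) = \D(\Omega^{\ge 1})$ is contractible.
\end{proof}

\begin{thm}\label{thm:main}
Let $(X, \Delta)$ be a projective log pair with $-(K_X + \Delta)$ nef and big. Suppose that $(X, \Delta)$ is not klt.
If $g: Y \to X$ is an arbitrary dlt blow-up, then $\D(\Delta_Y^{\ge 1})$ is contractible.
\end{thm}
\begin{proof}
The divisor $-(K_Y + \Delta_Y)$ is nef and big, and $\Delta_Y^{\ge 1} \ne 0$ by (D2).
Let $\pi: W \to Y$ and $F$ be given by Proposition \ref{prop:model} for $(Y, \Delta_Y)$.
Since a retract of a contractible space is contractible, it suffices to treat $\D(\Delta_W^{\ge 1})$.

As $-(K_W + \Delta_W)$ is nef, $-(K_W + \Delta_W + \delta F)$ is ample for $0 < \delta \le 1$.
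Take $\delta$ small. Then increase the coefficient in $\Delta_W + \delta F$ of every component of
$\Supp \Delta_W \cup \Supp F$ to a slightly larger rational number.
We obtain a $\Q$-divisor $\Omega \ge \Delta_W$ with snc support such that
\begin{itemize}
\item $-(K_W + \Omega)$ is ample, and
\item $\Supp \Omega^{\ge 1} = \Supp \Delta_W^{\ge 1} = \Supp G$, where $G = \Omega - \Omega^{\wedge 1}$.
\end{itemize}
The negative part $N$ of $\Omega$ is $\pi$-exceptional because $\Delta_Y \ge 0$,
and $\pi_* G \ne 0$ because $\Delta_Y^{\ge 1} \ne 0$.
Hence, for an ample divisor $A_Y$ on $Y$ and $n = \dim Y$,
\[
(N - G) \cdot (\pi^* A_Y)^{n-1} = - \pi_* G \cdot A_Y^{n-1} < 0.
\]
Therefore $N - G$ is not pseudo-effective.
By Theorem \ref{thm:smooth}, the complex $\D(\Delta_W^{\ge 1}) = \D(\Omega^{\ge 1})$ is contractible.
\end{proof}

\begin{rmk}
We did not use the $\Q$-factoriality of $Y$.
The proof thus applies to every projective log pair $(Y, \Delta_Y)$ such that
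$(Y, \Delta_Y^{\wedge 1})$ is dlt, $\Delta_Y^{\ge 1} \ne 0$, and $-(K_Y + \Delta_Y)$ is nef and big.
\end{rmk}

\begin{thebibliography}{dFKX17}

\bibitem[BP10]{BP10}
B.~Berndtsson and M.~P\u{a}un, \emph{Bergman kernels and subadjunction}, arXiv:1002.4145.

\bibitem[Bur26]{Bur26}
A.~Burke, \emph{The dual complex and RC-invariant functors}, arXiv:2610.30608.

\bibitem[CL12]{CL12}
P.~Cascini and V.~Lazi\'c, \emph{New outlook on the minimal model program, I},
Duke Math. J. \textbf{161} (2012), 2415--2467.

\bibitem[dFKX17]{dFKX17}
T.~de~Fernex, J.~Koll\'ar, and C.~Xu, \emph{The dual complex of singularities},
Higher dimensional algebraic geometry, Adv. Stud. Pure Math. \textbf{74} (2017), 103--129.

\bibitem[FS23]{FS23}
S.~Filipazzi and R.~Svaldi, \emph{On the connectedness principle and dual complexes for generalized pairs},
Forum Math. Sigma \textbf{11} (2023), arXiv:2010.08018.

\bibitem[HM07]{HM07}
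C.~D.~Hacon and J.~McKernan, \emph{On Shokurov's rational connectedness conjecture},
Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[Hir64]{Hir64}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II},
Ann. of Math. (2) \textbf{79} (1964), 109--203, 205--326.

\bibitem[Kol07]{Kol07}
J.~Koll\'ar, \emph{Lectures on resolution of singularities},
Ann. of Math. Stud. \textbf{166}, Princeton University Press, 2007.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program},
Cambridge Tracts in Math. \textbf{200}, Cambridge University Press, 2013.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge University Press, 1998.

\bibitem[KX16]{KX16}
J.~Koll\'ar and C.~Xu, \emph{The dual complex of Calabi--Yau pairs},
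Invent. Math. \textbf{205} (2016), 527--557.

\bibitem[Nak19]{Nak19}
Y.~Nakamura, \emph{Dual complex of log Fano pairs and its application to Witt vector cohomology}, arXiv:1903.07248.

\bibitem[Sza94]{Sza94}
E.~Szab\'o, \emph{Divisorial log terminal singularities},
J. Math. Sci. Univ. Tokyo \textbf{1} (1994), 631--639.

\end{thebibliography}

\end{document}
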